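\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\divi}{div}

\title{Obstructions to intersection theory and higher Chern classes\\ on normal varieties}
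\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which characteristic classes of vector bundles extend to reflexive sheaves on normal projective varieties, compatibly with finite covers and with a weak form of the Whitney formula. They are exactly the classes of degree at most two. In particular, Mumford's intersection theory has no analogue for three Weil divisors. The main step is to show that every flip or flop of projective threefolds has a common finite cover with the Atiyah flop. These results hold in every characteristic.
\end{abstract}

\section*{Introduction}

Fix an algebraically closed field $k$ and consider a normal projective $k$-variety $X$ of dimension $n$. For $n=2$, Mumford \cite{Mu} attached a rational intersection number to any two Weil divisors on $X$. Enokizono \cite[Appendix]{En} and Langer \cite[Theorem 0.1]{La1} extended his construction to a product $D_1.D_2.L_1\dots L_{n-2}$ of two Weil divisors and $n-2$ line bundles. There is a parallel theory of the second Chern class of a reflexive sheaf. It was begun by Wahl \cite{Wa} and developed by Langer \cite{La1,La2}, and it is now available on every normal projective variety. Both theories obey the usual formal rules, and their numbers are multiplied by the degree under every finite cover. The latter property is what makes them substitutes for orbifold Chern classes.

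The problem posed in \cite{La1} is whether the theory of Chern classes extends from vector bundles to reflexive sheaves. The results above settle it up to degree two. In higher degrees the obvious candidates are known to fail. The de Fernex--Hacon pullback of Weil divisors \cite{dFH} is not additive. The appendix of \cite{La2} shows that the asymptotic Riemann--Roch formula conflicts with the duality formula, already in rank one. These facts leave room for some other definition. We prove that there is none.

\begin{Theorem}\label{main1}
It is impossible to assign to every normal projective threefold $X$ a $\ZZ$-trilinear form $\langle\cdot,\cdot,\cdot\rangle_X: A^1(X)^{\times 3}\to\RR$ on its divisor class group so that:
\begin{enumerate}
\item $\langle H,H,H\rangle_{\PP^3}=1$ for a plane $H\subset\PP^3$;
\item for every finite surjective morphism $\pi:Y\to X$ of normal projective threefolds,
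$$\langle\pi^*D_1,\pi^*D_2,\pi^*D_3\rangle_Y=\deg\pi\cdot\langle D_1,D_2,D_3\rangle_X.$$
\end{enumerate}
\end{Theorem}

We do not assume that the forms are local, that they are related to resolutions or to Euler characteristics, or that they extend any known product. As a consequence we can decide the extension problem for every characteristic class in every rank (see Subsection \ref{chern}).

\begin{Theorem}\label{main2}
Let $r\ge1$ and $1\le j\le n$. Let $P\in\RR[c_1,\dots,c_r]$ be a nonzero polynomial, homogeneous of degree $j$ for the weights $\deg c_i=i$. Consider assignments of a multilinear form $\int_XP(\cE):(\Pic X)^{\times(n-j)}\to\RR$ to every normal projective $n$-fold $X$ and every isomorphism class of rank $r$ reflexive sheaves $\cE$ on $X$, subject to the following conditions:
\begin{enumerate}
\item If $\cE$ is locally free, then this form is the usual one.
\item For every finite surjective morphism $\pi:Y\to X$ of normal projective $n$-folds,
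$$\int_YP(\pi^{[*]}\cE)\,\pi^*L_1\dots\pi^*L_{n-j}=\deg\pi\cdot\int_XP(\cE)\,L_1\dots L_{n-j}.$$
\item For fixed $L_1,\dots,L_{n-j}$, the number $\int_XP(\bigoplus_{i=1}^r\cO_X(D_i))\,L_1\dots L_{n-j}$ is a polynomial function of $(D_1,\dots,D_r)\in A^1(X)^{\times r}$.
\end{enumerate}
Such an assignment exists if and only if $j\le2$.
\end{Theorem}

Condition (3) holds for any Chern classes with values in a ring, provided that they satisfy the Whitney formula and that the total Chern class of $\cO_X(D)$ is $1+c_1$ with $c_1$ additive in $D$. Existence for $j\le2$ is due to the authors cited above, and our contribution is the converse. It excludes, for example, each of $c_3$, $\ch_3$, $c_1c_2$ and $c_2^2$ separately.

\medskip

The proofs rest on a geometric statement about threefolds. Call a Weil divisor $D$ on a threefold $X$ \emph{flippable} if there are small projective birational morphisms $X_+\to X\leftarrow X_-$ such that the strict transforms $D_+$ and $D_-$ are $\QQ$-Cartier, and $D_+$ and $-D_-$ are ample over $X$. Every flip and every flop arises in this way. In characteristic zero, every Weil divisor on a klt threefold is flippable. The basic example is the cone $Q\subset\PP^4$ over a smooth quadric surface, with the difference $T$ of two planes from different rulings. It gives the Atiyah flop. The next result says that, up to finite covers, there is no other example (see Theorem \ref{cover}).

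\begin{Theorem}\label{main3}
Let $D$ be a flippable divisor on a normal projective threefold $X$, and assume that $D$ is not $\QQ$-Cartier. Then there are a normal projective threefold $Y$, finite surjective morphisms
$$X\xleftarrow{\ \pi\ }Y\xrightarrow{\ \rho\ }Q$$
and a rational number $\alpha>0$ such that $\pi^*D-\alpha\rho^*T$ is $\QQ$-Cartier. In particular, $X_\pm$ and $Q_\pm$ have the same normalization in the function field of $Y$.
\end{Theorem}

The local analogue of this theorem is easy, and it is close to the description of flips by $\mathbb G_m$-quotients due to Reid and Thaddeus (see \cite{Th}). The difficulty is to make $\rho$ finite on the whole of a projective variety. For this we need a Bertini irreducibility theorem whose exceptional set has codimension three. We obtain it by the point counting method of Poonen and Slavov \cite{PS}.

Theorem \ref{main3} lets us list all possible definitions of the cube of a flippable divisor. They are the functions $\lambda D_+^3+(1-\lambda)D_-^3$, with $\lambda$ a constant (see Theorem \ref{rigidity}). Asymptotic Riemann--Roch corresponds to $\lambda=1$. A trilinear form would force $\lambda=\frac12$, but the resulting function is not a polynomial on the cone over a del Pezzo surface of degree $7$. This cone has one Gorenstein canonical singular point. For terminal singularities the obstruction vanishes.

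\begin{Theorem}\label{main4}
Assume that $k$ has characteristic zero. On every terminal projective threefold $X$, the function $D\mapsto\frac12(D_+^3+D_-^3)$ is a cubic form on $A^1(X)\otimes\QQ$. The associated trilinear forms extend the products $D_1.D_2.L$, and they satisfy conditions (1) and (2) of Theorem \ref{main1} for morphisms between terminal threefolds.
\end{Theorem}

Our results do not exclude theories that depend on auxiliary choices, or that are compatible only with special covers, such as quasi-\'etale ones.

\medskip

Section 1 contains preliminaries, including the Bertini type theorem. In Section 2 we prove Theorem \ref{main3}, and in Section 3 we deduce Theorem \ref{main1}. Section 4 treats terminal threefolds. In Section 5 we prove Theorem \ref{main2} and give consequences for Chern characters and intersection cohomology.

\subsection*{Notation}

The characteristic of $k$ is arbitrary unless stated otherwise. A \emph{threefold} is a normal projective variety of dimension $3$ over $k$. A \emph{finite cover} is a finite surjective $k$-morphism of normal projective varieties. We write $A^1(X)$ for the divisor class group and $\pi^{[*]}\cE$ for $(\pi^*\cE)^{**}$. For a threefold $X$ we denote by
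$$C(X)\subset W(X)\subset A^1(X)\otimes\QQ$$
the subspace of $\QQ$-Cartier classes and the subspace of classes that are $\QQ$-Cartier outside a finite set. A real function $\varphi$ on an abelian group is \emph{polynomial} if $\varphi(t_1g_1+\dots+t_mg_m)$ is a polynomial in $(t_1,\dots,t_m)\in\ZZ^m$ for all $g_1,\dots,g_m$.

\section{Preliminaries}

\subsection{The projection formula}

Let $X$ be a threefold. For $D_1,D_2\in W(X)$ and $L\in C(X)$ we use the number $D_1.D_2.L$ of \cite[Theorem 0.1]{La1}. It is trilinear, and it is the usual intersection number if $D_2$ is $\QQ$-Cartier. If $L$ is very ample, it is the intersection number of the restrictions of $D_1$ and $D_2$ to a general member of $|L|$. Pullback by a finite cover multiplies it by the degree \cite[Lemma 2.6 and Corollary 2.9]{La1}.

Let $\pi:Y\to X$ be a finite cover. A divisor on $Y$ that is Cartier along a fibre $\pi^{-1}(x)$ is principal near that fibre. Taking the norm of an equation, we see that its push-forward is Cartier at $x$. Hence both $\pi^*$ and $\pi_*$ preserve the subspaces $C$ and $W$.

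\begin{Lemma}\label{projection}
Let $V$ stand for either $C$ or $W$. Suppose that for all threefolds $X$ we are given trilinear forms $b_X:W(X)\times W(X)\times V(X)\to\RR$, which are multiplied by the degree under pullback by finite covers. Then for every finite cover $\pi:Y\to X$ we have
$$b_Y(\pi^*D_1,\pi^*D_2,G)=b_X(D_1,D_2,\pi_*G).$$
\end{Lemma}

\begin{proof}
Let $\sigma:Z\to Y$ be the normalization of $Y$ in a normal closure of $k(Y)/k(X)$. Put $\tau=\pi\sigma$ and $\Gamma=\operatorname{Aut}(Z/X)$. The group $\Gamma$ acts transitively on the prime divisors over a given prime divisor of $X$. So $\sum_{\gamma\in\Gamma}\gamma^*\sigma^*G=\tau^*G'$ for some $\QQ$-divisor $G'$. Applying $\tau_*$ gives $G'=\frac{|\Gamma|}{\deg\pi}\pi_*G$. The form $b_Z$ is $\Gamma$-invariant, since automorphisms are finite covers of degree one. Therefore
$$|\Gamma|\deg\sigma\cdot b_Y(\pi^*D_1,\pi^*D_2,G)=b_Z(\tau^*D_1,\tau^*D_2,\tau^*G')=|\Gamma|\deg\sigma\cdot b_X(D_1,D_2,\pi_*G).$$
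\end{proof}

\subsection{Small models}\label{small}

A \emph{small model} of a threefold $X$ is a birational morphism $X'\to X$ from a threefold that contracts no divisor. It contracts only finitely many curves. A class $D\in A^1(X)\otimes\QQ$ is \emph{flippable} if there are small models $f_\pm:X_\pm\to X$ such that the strict transforms $D_\pm$ are $\QQ$-Cartier and $\pm D_\pm$ is $f_\pm$-ample. For an integral divisor this amounts to finite generation of the two algebras $\bigoplus_{m\ge0}\cO_X(\pm mD)$, and $X_\pm$ are their relative projective spectra \cite[Lemma 6.2]{KM}. In particular the models are unique, and each $f_\pm$ is an isomorphism exactly over the locus where $D$ is $\QQ$-Cartier. Thus $D\in W(X)$.

In characteristic zero, a klt threefold has a $\QQ$-factorial small model and all its divisor classes are flippable (see \cite{BCHM} and \cite[Exercise 90]{Ko2}). We use this fact only in Section 4.

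\begin{Lemma}\label{cubes}
Let $D$ be a flippable class on a threefold $X$.
\begin{enumerate}
\item If the strict transform $D'$ of $D$ on a small model $X'$ is $\QQ$-Cartier and nef over $X$, then $(D')^3=D_+^3$.
\item For rational $t>0$ the classes $tD$ and $-D$ are flippable, $(tD)_\pm^3=t^3D_\pm^3$ and $(-D)_\pm^3=-D_\mp^3$.
\item For $L\in C(X)$ the class $D+L$ is flippable and
$(D+L)_\pm^3=D_\pm^3+3D^2.L+3D.L^2+L^3$.
\item For a finite cover $\pi:Y\to X$ the class $\pi^*D$ is flippable. Its models $Y_\pm$ are the normalizations of $X_\pm$ in $k(Y)$, and $(\pi^*D)_\pm^3=\deg\pi\cdot D_\pm^3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), choose a threefold $Z$ with birational $X$-morphisms $p:Z\to X'$ and $q:Z\to X_+$. The divisor $E=p^*D'-q^*D_+$ is exceptional for both morphisms. Moreover, $-E$ is $p$-nef and $E$ is $q$-nef. The negativity lemma \cite[Lemma 3.39]{KM} gives $E=0$.

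Assertion (2) is clear. In (3) the models do not change, and $D_\pm^2.f_\pm^*L=D^2.L$ because a general very ample divisor misses the images of the contracted curves.

In (4), let $Y_\pm$ be the normalization of $X_\pm$ in $k(Y)$. It is finite over $X_\pm$, so it is a small model of $Y$. The pullback of $\pm D_\pm$ to $Y_\pm$ is ample over $X$, and hence over $Y$.
\end{proof}

\subsection{The quadric cone}\label{quadric}

Let $Q\subset\PP^4$ be given by $x_{00}x_{11}=x_{01}x_{10}$ in the coordinates $x_{00},x_{01},x_{10},x_{11},z$. Its class group is freely generated by the planes
$$\Pi_1=\{x_{00}=x_{01}=0\},\qquad \Pi_2=\{x_{00}=x_{10}=0\}.$$
The hyperplane class $H_Q=\Pi_1+\Pi_2$ spans $C(Q)$, and $H_Q^3=2$. Put $T=\Pi_1-\Pi_2$. The involution exchanging $x_{01}$ and $x_{10}$ takes $T$ to $-T$.

The class $T$ is flippable, and $Q_+$ and $Q_-$ are the graphs of the pencils $|\Pi_1|$ and $|\Pi_2|$. On $Q_+$ the strict transform of $\Pi_1$ is a fibre of a morphism to $\PP^1$. Since $T=2\Pi_1-H_Q$, we get $T_+^3=6-2=4$. By symmetry $T_-^3=-4$.

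\subsection{A Bertini type theorem}

For hypersurface sections of large degree, estimates of the following kind are due to Benoist \cite{Be}. Our proof follows the method of \cite{PS}, with the sixth moment in place of the variance.

\begin{Proposition}\label{bertini}
Let $U$ be an irreducible quasi-projective variety of dimension $3$, let $\cE$ be a rank $2$ vector bundle on $U$, and let $V\subset H^0(U,\cE)$ be a finite-dimensional subspace. Assume that $V\to\bigoplus_{i=1}^6\cE\otimes k(u_i)$ is surjective for any six distinct closed points $u_i\in U$. Let $B\subset V$ be the set of sections $s$ whose zero set $Z(s)$ is not a nonempty irreducible curve. Then $B$ is constructible and $\dim B\le\dim V-3$.
\end{Proposition}

\begin{proof}
Dimension and geometric irreducibility of fibres are constructible properties \cite[\S9]{EGA}. So $B$ is constructible, and the same holds after spreading out the data over a finitely generated subring of $k$. Over a dense open subset of its spectrum, the hypotheses hold on geometric fibres and the dimension of the fibre of $B$ is constant. Specializing to a closed point, we may assume that everything is defined over a finite field. We enlarge this field when needed, and let $\FF_q$ run through its finite extensions.

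Choose $s\in V(\FF_q)$ uniformly at random and put $\nu(s)=\#Z(s)(\FF_q)$. Then $\nu=\sum_{u\in U(\FF_q)}\xi_u$, where $\xi_u$ is the indicator of the event $s(u)=0$. Each $\xi_u$ has mean $q^{-2}$, and any six of them are independent. By the Lang--Weil estimate \cite{LW}, the mean of $\nu$ is
$$m=q^{-2}\,\#U(\FF_q)=q+O(q^{1/2}).$$
Expand $(\nu-m)^6=(\sum_u(\xi_u-q^{-2}))^6$. A term in which some point occurs exactly once has mean zero. Any other term involves $i\le3$ distinct points, and its mean has absolute value at most $q^{-2i}$. So the mean of $(\nu-m)^6$ is $O(m+m^2+m^3)=O(q^3)$. By Markov's inequality,
\begin{equation}\label{moment}
\#\{s\in V(\FF_q): |\nu(s)-m|\ge q/2\}=O(q^{\dim V-3}).
\end{equation}

Let $B_0\subset B$ be a geometrically irreducible locally closed subset of dimension $\dim B$. Choose a finite extension of its function field over which all geometric components of the generic zero set are defined. Spreading out and shrinking, we obtain a geometrically irreducible variety $B_1$ and a dominant quasi-finite morphism $B_1\to B_0$ with the following property: if $s$ is in the image of $B_1(\FF_q)$, then all geometric components of $Z(s)$ are defined over $\FF_q$. For large $q$ there are at least $cq^{\dim B}$ such sections, with $c>0$ independent of $q$.

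Every component of $Z(s)$ has dimension at least one. So for these sections $Z(s)$ is empty, or it is a union of at least two curves, or it has dimension at least two. The Lang--Weil estimate is uniform in families, so either $\nu(s)=0$ or $\nu(s)\ge2q-O(q^{1/2})$. For large $q$ all these sections are therefore counted in \eqref{moment}, which gives $\dim B\le\dim V-3$.
\end{proof}

\section{Common covers with the quadric cone}

In this section we prove the following more precise form of Theorem \ref{main3}. The last assertion of Theorem \ref{main3} follows from it by Lemma \ref{cubes}.

\begin{Theorem}\label{cover}
Let $D$ be a flippable class on a threefold $X$ that is not $\QQ$-Cartier. Then there are a finite cover $\pi:Y\to X$ of degree $9$, a finite cover $\rho:Y\to Q$ and a rational number $\alpha>0$ such that
$$\pi^*D-\alpha\rho^*T\in C(Y).$$
For a given ample divisor $H$ on $X$, these data can be chosen with $\alpha\,(\pi_*\rho^*H_Q).H^2$ arbitrarily large.
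\end{Theorem}

\subsection{Choice of sections}

Let $\Sigma\ne\emptyset$ be the finite set where $D$ is not $\QQ$-Cartier, and put $U=X\setminus\Sigma$. We may replace $D$ and $H$ by fixed positive multiples. So we assume that $D$ is an integral divisor and that $\pm D_\pm$ is Cartier and $f_\pm$-generated. Then $D$ is Cartier on $U$.

Let $x\in\Sigma$. The fibre $f_+^{-1}(x)$ has dimension one and $f_{+*}\cO_{X_+}(D_+)=\cO_X(D)$. So there are two elements of $\cO_X(D)_x$ without common zeros on this fibre. They generate $\cO_X(D)$ on a punctured neighbourhood of $x$. Let $\cM\subset\cO_X(D)$ be the coherent subsheaf that equals $\cO_X(D)$ on $U$ and whose stalk at each $x\in\Sigma$ is generated by the two chosen elements. The fibre $\cM\otimes k(x)$ has dimension exactly two, since otherwise $D$ would be principal near $x$. In the same way we choose $\cM'\subset\cO_X(-D)$.

We may assume that $H$ is very ample and that $\cM(H)$ and $\cM'(H)$ are globally generated. Fix an integer $l\ge6$ and put
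$$V=H^0(X,\cM(lH)),\qquad V'=H^0(X,\cM'(lH)).$$
For $s\in V$ and $s'\in V'$ let $Z(s,s')$ be the set of their common zeros in $U$.

\begin{Lemma}\label{noncomplete}
If $s$ and $s'$ are nonzero, then the closure of $Z(s,s')$ contains $\Sigma$.
\end{Lemma}

\begin{proof}
Let $G\sim D+lH$ and $G'\sim-D+lH$ be the divisors of $s$ and $s'$, and let $x\in\Sigma$. Neither divisor is Cartier at $x$, so both pass through $x$. Their sum is Cartier. The completion of $\cO_{X,x}$ is a domain of dimension $3$. By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA2}, the support of $G+G'$ in the punctured spectrum of $\cO_{X,x}$ is connected. Hence $G$ and $G'$ meet in this punctured spectrum.
\end{proof}

Given $s_0,\dots,s_3\in V$ and $s_0',\dots,s_3'\in V'$, consider the binary cubic forms
$$s(a)=\sum_{i=0}^3s_i\,a_0^{3-i}a_1^i,\qquad s'(b)=\sum_{i=0}^3s_i'\,b_0^{3-i}b_1^i.$$

\begin{Lemma}\label{general}
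A general choice of the sections $s_i$ and $s_i'$ has the following properties:
\begin{enumerate}
\item The $s_i$ have no common zero in $U$, and neither do the $s_i'$.
\item At some point of $U$, each of the two cubic forms has three distinct roots.
\item For all $x\in\Sigma$ and $a,b\in\PP^1$, the images of $s(a)$ in $\cM(lH)\otimes k(x)$ and of $s'(b)$ in $\cM'(lH)\otimes k(x)$ are nonzero.
\item For all $a,b\in\PP^1$, the set $Z(s(a),s'(b))$ is an irreducible curve, and it is not complete.
\end{enumerate}
\end{Lemma}

\begin{proof}
Properties (1) and (2) follow from global generation, as $\dim U=3$. The two fibres in (3) have dimension two, so (3) says that two general binary cubics over $k$ have no common root.

The system $|(l-1)H|$ separates any six points. So Proposition \ref{bertini} applies to the space $V\oplus V'$ of sections of $\cO_U(D+lH)\oplus\cO_U(-D+lH)$. The exceptional set $B\subset V\oplus V'$ has codimension at least three, and it is stable under scaling of either summand. For fixed $(a,b)$, the map $((s_i),(s_i'))\mapsto(s(a),s'(b))$ is a linear surjection. Hence the set
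$$\{((s_i),(s_i'),a,b): (s(a),s'(b))\in B\}\subset V^4\times(V')^4\times\PP^1\times\PP^1$$
has codimension at least three, and it cannot dominate $V^4\times(V')^4$. This proves the first part of (4). The second part follows from Lemma \ref{noncomplete}.
\end{proof}

\subsection{The cover of $X$}

Fix sections as in Lemma \ref{general}, and let $Y^\circ\subset U\times\PP^1\times\PP^1$ be the subscheme defined by $s(a)=s'(b)=0$. By (1) it is finite and flat of degree $9$ over $U$. By (2) it is generically \'etale over $U$. So it is reduced and of pure dimension $3$. By (4) its fibres over $\PP^1\times\PP^1$ are irreducible curves. Each component of $Y^\circ$ therefore dominates $\PP^1\times\PP^1$ and contains the general fibre. Thus $Y^\circ$ is integral.

Let $\pi:Y\to X$ be the normalization of $X$ in $k(Y^\circ)$. Then $Y_U=\pi^{-1}(U)$ is the normalization of $Y^\circ$, and it carries two dominant morphisms $a,b:Y_U\to\PP^1$. Let $A$ and $A'$ be the closures in $Y$ of the divisors of $a_0$ and $b_0$. The subscheme $\{a_0=0\}\subset Y^\circ$ is finite and flat of degree $3$ over $\{s_3=0\}\subset U$, and similarly for $b_0$. Hence
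\begin{equation}\label{push}
\pi_*A\sim3(D+lH),\qquad \pi_*A'\sim3(-D+lH).
\end{equation}

\begin{Lemma}\label{cartier}
The divisors $3A-\pi^*D$ and $3A'+\pi^*D$ are Cartier. The divisor $A$ is not Cartier at any point of $\pi^{-1}(\Sigma)$.
\end{Lemma}

\begin{proof}
All these divisors are Cartier on $Y_U$. Let $x\in\Sigma$. On a small neighbourhood $\Omega$ of $x$, trivialize $\cO_X(H)$ and choose generators $m_0,m_1$ of $\cM$. Write
$$s(a)=F_0(a)\,m_0+F_1(a)\,m_1,$$
where $F_0$ and $F_1$ are cubic forms with coefficients in $\cO_X(\Omega)$. By Lemma \ref{general}~(3), after shrinking $\Omega$ they have no common zero on $\Omega\times\PP^1$.

On $\pi^{-1}(\Omega\setminus\{x\})$ the sections $m_0,m_1$ generate $\pi^*\cO_X(D)$, and the sections $F_1(a),-F_0(a)$ generate $a^*\cO_{\PP^1}(3)$. The equation $s(a)=0$ says that these two pairs define the same morphism to $\PP^1$. So the two line bundles are isomorphic. Thus $3A-\pi^*D$ is principal on $\pi^{-1}(\Omega\setminus\{x\})$, and hence on $\pi^{-1}(\Omega)$. The same argument applies to $3A'+\pi^*D$.

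Suppose that $A$ is Cartier at a point $y$ over $x$. Then so is $\pi^*D$. Taking the norm for the finite extension $\widehat\cO_{X,x}\subset\widehat\cO_{Y,y}$, we see that a multiple of $D$ is principal on $\Spec\widehat\cO_{X,x}$. By faithful flatness $D$ is $\QQ$-Cartier at $x$, a contradiction.
\end{proof}

\subsection{The morphism to $Q$}

By Lemma \ref{cartier} the divisor $N=3(A+A')$ is Cartier. The four sections $(a_ib_j)^3$, with $i,j\in\{0,1\}$, extend to sections of $\cO_Y(N)$. They have no common zero on $Y_U$. All four vanish on $\pi^{-1}(\Sigma)$, because an effective divisor linearly equivalent to $A$ contains every point where $A$ is not Cartier.

\begin{Lemma}\label{ample}
The divisor $N$ is ample.
\end{Lemma}

\begin{proof}
Let $\Gamma\subset Y$ be an integral closed curve. If $\Gamma$ meets $\pi^{-1}(\Sigma)$, then one of the four sections vanishes somewhere on $\Gamma$ but not identically, so $N.\Gamma>0$. If $\Gamma\subset Y_U$, then $(a,b)$ is not constant on $\Gamma$. Otherwise the complete curve $\pi(\Gamma)$ would lie in one of the sets of Lemma \ref{general}~(4). Since $\cO_{Y_U}(N)=(a,b)^*\cO(3,3)$, we again get $N.\Gamma>0$.

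Let $Z\subset Y$ be a closed subvariety of dimension $d\ge2$. One of the four sections is not identically zero on $Z$. It vanishes somewhere on $Z$, since $N$ is positive on curves. So $N^d.Z=N^{d-1}.Z'$ for a nonzero effective cycle $Z'$, and this number is positive by induction. The Nakai--Moishezon criterion finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Choose $e>0$ and a section $\zeta\in H^0(Y,\cO_Y(eN))$ without zeros on the finite set $\pi^{-1}(\Sigma)$. The formulas
$$x_{ij}=(a_ib_j)^{3e},\qquad z=\zeta$$
define a morphism $\rho:Y\to Q$ with $\rho^*H_Q=eN$. It is finite by Lemma \ref{ample}, and hence surjective. We have $\rho^*\Pi_1=3eA$ and $\rho^*\Pi_2=3eA'$. So
$$\rho^*T-2e\,\pi^*D=e(3A-\pi^*D)-e(3A'+\pi^*D)$$
is Cartier, and we take $\alpha=\frac1{2e}$. By \eqref{push} we have $\alpha\,\pi_*\rho^*H_Q=\frac12\pi_*N=9lH$ in $A^1(X)\otimes\QQ$. Since $l$ can be arbitrarily large, the last assertion follows.
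\end{proof}

\section{Triple products of Weil divisors}

\subsection{Cubes of flippable divisors}

\begin{Theorem}\label{rigidity}
Suppose that a real number $\Phi_X(D)$ is given for every threefold $X$ and every flippable class $D$ on $X$, so that:
\begin{enumerate}
\item $\Phi_X(tD)=t^3\Phi_X(D)$ for rational $t>0$;
\item $\Phi_X(D+L)=\Phi_X(D)+3D^2.L+3D.L^2+L^3$ for $L\in C(X)$;
\item $\Phi_Y(\pi^*D)=\deg\pi\cdot\Phi_X(D)$ for every finite cover $\pi:Y\to X$.
\end{enumerate}
Then there is $\lambda\in\RR$ such that $\Phi_X(D)=\lambda D_+^3+(1-\lambda)D_-^3$ for all $X$ and $D$. Conversely, each of these functions satisfies (1)--(3).
\end{Theorem}

\begin{proof}
The converse is Lemma \ref{cubes}. Since $T_+^3\ne T_-^3$, there is a unique $\lambda$ for which
$$\eta_X(D)=\Phi_X(D)-\lambda D_+^3-(1-\lambda)D_-^3$$
vanishes for $(X,D)=(Q,T)$. The function $\eta$ satisfies (1) and (3), and it depends only on $D$ modulo $C(X)$. In particular, it vanishes on $C(X)$. If $D\notin C(X)$, then Theorem \ref{cover} gives
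$$9\,\eta_X(D)=\eta_Y(\pi^*D)=\eta_Y(\alpha\rho^*T)=\alpha^3\deg\rho\cdot\eta_Q(T)=0.$$
\end{proof}

For $\lambda=1$ we recover asymptotic Riemann--Roch. Indeed, relative Serre vanishing shows that $\chi(X,\cO_X(mD))=\frac16D_+^3m^3+O(m^2)$ for sufficiently divisible $m>0$.

\subsection{Products involving a Cartier divisor}

\begin{Definition}
A \emph{triple product} is a collection of trilinear forms $\langle\cdot,\cdot,\cdot\rangle_X:W(X)^{\times3}\to\RR$, one for every threefold $X$, satisfying conditions (1) and (2) of Theorem \ref{main1}.
\end{Definition}

Forms as in Theorem \ref{main1} extend to $A^1(X)\otimes\QQ$ and restrict to a triple product. The symmetrization of a triple product is again a triple product. In this subsection we suppose that a symmetric triple product is given, and we compute it on flippable classes.

\begin{Lemma}\label{one-weil}
For $L_1,L_2\in C(X)$ and $D\in W(X)$ we have $\langle L_1,L_2,D\rangle_X=D.L_1.L_2$.
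\end{Lemma}

\begin{proof}
Let $L$ be very ample and choose a finite cover $\varphi:X\to\PP^3$ with $\varphi^*H=L$. By Lemma \ref{projection},
$$\langle L,L,D\rangle_X=\langle H,H,\varphi_*D\rangle_{\PP^3}=\deg\varphi_*D=D.L^2.$$
Very ample classes span $C(X)$ and are closed under addition, so the lemma follows by polarization.
\end{proof}

\begin{Proposition}\label{two-weil}
For a flippable class $D$ and $L\in C(X)$ we have $\langle D,D,L\rangle_X=D^2.L$.
\end{Proposition}

\begin{proof}
Put $\varepsilon_X(D,L)=\langle D,D,L\rangle_X-D^2.L$. It is quadratic in $D$ and linear in $L$. By Lemma \ref{one-weil} it depends only on $D$ modulo $C(X)$. For a finite cover $\pi:Y\to X$ and $L\in C(Y)$, Lemma \ref{projection} gives
\begin{equation}\label{eps}
\varepsilon_Y(\pi^*D,L)=\varepsilon_X(D,\pi_*L).
\end{equation}

We first show that $\varepsilon_0=\varepsilon_Q(T,H_Q)$ vanishes. Apply Theorem \ref{cover} to $(Q,T)$. We get two finite covers $\pi,\rho:Y\to Q$ with $\pi^*T-\alpha\rho^*T\in C(Y)$. The classes $h=\pi^*H_Q$ and $g=\alpha\rho^*H_Q$ are ample, $h^3=18$, and we can arrange that $g.h^2>18$.

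Since $C(Q)=\QQ H_Q$, for $L\in C(Y)$ we have $\pi_*L=\frac12(L.h^2)H_Q$ and $\alpha^2\rho_*L=\frac12(L.g^2)H_Q$. Using \eqref{eps} for both covers, we obtain
$$\tfrac12\varepsilon_0\,L.h^2=\varepsilon_Y(\pi^*T,L)=\alpha^2\varepsilon_Y(\rho^*T,L)=\tfrac12\varepsilon_0\,L.g^2.$$
Suppose that $\varepsilon_0\ne0$. Taking $L=h$ and $L=g$ gives $h.g^2=h^3=18$ and $g^3=g.h^2$. By the Hodge index theorem,
$$18^2=(h.g^2)^2\ge(h^2.g)\,g^3=(g.h^2)^2>18^2,$$
which is absurd. So $\varepsilon_0=0$.

Now let $X$ and $D$ be arbitrary. We may assume that $D\notin C(X)$. With $\pi$, $\rho$ and $\alpha$ as in Theorem \ref{cover}, we get
$$9\,\varepsilon_X(D,L)=\varepsilon_Y(\pi^*D,\pi^*L)=\alpha^2\varepsilon_Y(\rho^*T,\pi^*L)=\alpha^2\varepsilon_Q(T,\rho_*\pi^*L)=0.$$
\end{proof}

\begin{Corollary}\label{forced}
For every flippable class $D$ we have $\langle D,D,D\rangle_X=\frac12(D_+^3+D_-^3)$.
\end{Corollary}

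\begin{proof}
By Lemma \ref{one-weil} and Proposition \ref{two-weil}, Theorem \ref{rigidity} applies to $\Phi_X(D)=\langle D,D,D\rangle_X$. The involution of $Q$ from Subsection \ref{quadric} gives $\Phi_Q(T)=\Phi_Q(-T)=-\Phi_Q(T)$. Thus $4\lambda-4(1-\lambda)=0$, and $\lambda=\frac12$.
\end{proof}

\subsection{The cone over a del Pezzo surface of degree $7$}

We use standard facts on toric varieties, for which see \cite{CLS}. Consider the vectors $v_0=(0,0,-1)$ and
$$v_1=(1,0,1),\quad v_2=(1,1,1),\quad v_3=(0,1,1),\quad v_4=(-1,0,1),\quad v_5=(0,-1,1).$$
The last five are the consecutive vertices of a convex pentagon. The convex hull of all six is a pyramid containing the origin in its interior. Let $X$ be the projective toric threefold defined by the cones over its faces, and let $D_i$ be the divisor corresponding to $v_i$. The only singular point of $X$ corresponds to the pentagon. The first and third coordinates give
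\begin{equation}\label{relations}
D_4\sim D_1+D_2,\qquad D_0\sim D_1+D_2+D_3+D_4+D_5.
\end{equation}
Every class $\sum d_iD_i$ is flippable. Its two models are given by the subdivisions of the pentagon cut out by the lower and upper convex hulls of the points $(v_i,d_i)$, $1\le i\le5$.

\begin{Proposition}\label{pentagon}
Let $D(t)=D_2+tD_4$. The function $t\mapsto D(t)_+^3+D(t)_-^3$ on $\QQ\cap[-1,1]$ is not a polynomial.
\end{Proposition}

\begin{proof}
A triangulation of the pentagon by two diagonals defines a $\QQ$-factorial small model of $X$, with one contracted curve for each diagonal. Suppose that the diagonal $ij$ separates the triangles $ijp$ and $ijq$. There is a relation $\mu_pv_p+\mu_qv_q=\mu_iv_i+\mu_jv_j$ with positive coefficients. The degree of $\sum d_mD_m$ on the corresponding curve is a positive multiple of $\mu_pd_p+\mu_qd_q-\mu_id_i-\mu_jd_j$. We need three of these models. The last column below gives the degree of $D(t)$ up to a positive factor.
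$$
\begin{array}{c|c|c|c}
\text{model}&\text{diagonal}&\text{relation}&\text{degree}\\ \hline
X_1&13&2v_2+v_4=v_1+2v_3&2+t\\
&14&v_3+v_5=v_1+v_4&-t\\ \hline
X_2&13&2v_2+v_5=2v_1+v_3&2\\
&35&v_1+v_4=v_3+v_5&t\\ \hline
X_3&24&3v_3+v_5=2v_2+2v_4&-2-2t\\
&25&3v_1+v_4=2v_2+2v_5&t-2
\end{array}
$$
Let $q_i(t)$ be the cube of the strict transform of $D(t)$ on $X_i$. It is a polynomial in $t$. By the table and Lemma \ref{cubes},
$$D(t)_+^3+D(t)_-^3=
\begin{cases}
q_1(t)+q_3(t)&\text{for }-1\le t\le0,\\
q_2(t)+q_3(t)&\text{for }0\le t\le1.
\end{cases}$$
It remains to show that $q_1\ne q_2$. The coefficient of $t^3$ in $q_i$ is $D_4^3$, computed on $X_i$.

On $X_2$ the divisor $D_4$ is disjoint from $D_1$ and $D_2$, so $D_4^3=0$ by \eqref{relations}.

On $X_1$ the divisor $D_4$ is disjoint from $D_2$, so $D_4^3=D_1.D_4^2=D_1^2.D_4$. The cones over the triangles $134$ and $145$ have multiplicity $2$, so $D_1.D_3.D_4=D_1.D_4.D_5=\frac12$. Also $D_0.D_1.D_4=0$. Multiplying the second relation of \eqref{relations} by $D_1.D_4$ gives $0=2D_4^3+1$. So $D_4^3=-\frac12$ on $X_1$.
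\end{proof}

\begin{Theorem}\label{no-product}
There is no triple product. In particular, Theorem \ref{main1} holds.
\end{Theorem}

\begin{proof}
If a triple product exists, then so does a symmetric one. For the above threefold, $\langle D(t),D(t),D(t)\rangle_X$ is a polynomial in $t$. This contradicts Corollary \ref{forced} and Proposition \ref{pentagon}.
\end{proof}

\begin{Remark}
In characteristic zero, every finite cover is dominated by a Galois cover. So Theorem \ref{main1} remains true if condition (2) is imposed only for quotient maps by finite groups, isomorphisms included.
\end{Remark}

\section{Terminal threefolds}

In this section $k$ has characteristic zero, and we prove Theorem \ref{main4}. The argument uses the involution by which Koll\'ar constructed terminal flops in \cite{Ko1}.

Let $Z$ be the spectrum of the completed local ring of a threefold at a closed point. Let $Z_1$ and $Z_2$ be normal small projective modifications of $Z$ that are isomorphisms away from the closed point. Let $D$ be a divisor on $Z$ whose strict transforms on both are $\QQ$-Cartier. Denote by $G_1$ and $G_2$ their pullbacks to a common normal projective modification, which is again an isomorphism away from the closed point. Then $G_1-G_2$ is supported on the closed fibre, so we can set
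$$\delta(D;Z_1,Z_2)=(G_1-G_2).(G_1^2+G_1G_2+G_2^2).$$
This is a local version of $G_1^3-G_2^3$. It does not depend on the common modification, and it is a cubic form in the linear equivalence class of $D$. It satisfies
$$\delta(D;Z_1,Z_2)+\delta(D;Z_2,Z_3)=\delta(D;Z_1,Z_3).$$
By the projection formula, it is multiplied by the degree if we pull $D$ back to a finite cover of $Z$ and normalize both models in that cover.

\begin{proof}[Proof of Theorem \ref{main4}]
The singularities of $X$ are isolated. As recalled in Subsection \ref{small}, all classes on $X$ are flippable and there is a $\QQ$-factorial small model $X_0$. Let $D_0$ be the strict transform of $D$ on $X_0$. Then $D_0^3$ is a cubic form in $D$. The difference $D_+^3+D_-^3-2D_0^3$ is the sum, over the singular points $x\in X$, of the numbers
\begin{equation}\label{local}
\delta(D;Z_+,Z_0)+\delta(D;Z_-,Z_0),
\end{equation}
where $Z_\pm$ and $Z_0$ are the base changes of $X_\pm$ and $X_0$ to $Z=\Spec\widehat\cO_{X,x}$. We must show that \eqref{local} is a cubic form in $D$, although $Z_\pm$ depend on $D$.

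We may replace $Z$ by its index one cover, the models by their normalizations in it, and $D$ by its pullback. By \cite[Theorem 3.2]{Re} this cover is regular or a hypersurface double point. In either case it is a double cover of $\Spec k[[u_1,u_2,u_3]]$. Let $\iota$ be the covering involution. The divisor $D+\iota^*D$ is pulled back from a regular local scheme, so $\iota^*D\sim-D$.

It follows that the base change $\iota^*Z_+$ equals $Z_-$, and that the strict transform of $D$ on $\iota^*Z_0$ is $\QQ$-Cartier. Transport of structure gives
$$\delta(D;Z_-,\iota^*Z_0)=\delta(-\iota^*D;\iota^*Z_+,\iota^*Z_0)=-\delta(D;Z_+,Z_0).$$
Hence \eqref{local} equals $\delta(D;\iota^*Z_0,Z_0)$. These two models do not depend on $D$, so this is a cubic form. The remaining assertions follow from Lemma \ref{cubes}~(3) and (4).
\end{proof}

\section{Applications}

\subsection{Characteristic classes of reflexive sheaves}\label{chern}

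\begin{proof}[Proof of Theorem \ref{main2}]
For $j=1$ one intersects the Weil divisor class $c_1(\cE)$ with line bundles. For $j=2$ the polynomial $P$ is a combination of $c_1^2$ and $c_2$. For $c_1^2$ one uses the product of \cite[Theorem 0.1]{La1}. For $c_2$, \cite[Theorem 0.2]{La2} gives forms satisfying (1) and (2), which are also compatible with extension of the base field and with restriction to very general hypersurfaces. This reduces (3) to the case of surfaces. There $\int_Xc_2(\bigoplus\cO_X(D_i))=\sum_{i<i'}D_i.D_{i'}$, since the Chern character is additive \cite[Theorem 3.1]{La2} and $c_2$ vanishes in rank one \cite[Theorem 0.2]{La1}.

Now let $j\ge3$ and suppose that an assignment exists. As a polynomial in the Chern roots, $P$ takes a nonzero value $\kappa$ at some point $(m_1,\dots,m_r)\in\ZZ^r$. For a threefold $X$, put $\widetilde X=X\times\PP^{n-3}$. Let $p:\widetilde X\to X$ be the projection, and let $M$ be the pullback of the hyperplane class of the second factor. By (3), the function
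$$\varphi_X(G)=\int_{\widetilde X}P\Big(\bigoplus_{i=1}^r\cO_{\widetilde X}(m_iG)\Big)\,M^{n-j}$$
is polynomial on $A^1(\widetilde X)$. Define $\langle D_1,D_2,D_3\rangle_X$ as the coefficient of $t_1t_2t_3u^{j-3}$ in
$$\varphi_X(t_1p^*D_1+t_2p^*D_2+t_3p^*D_3+uM).$$
This coefficient is additive in $D_1$. To see this, replace $t_1p^*D_1$ by $t_1p^*D_1+t_1'p^*D_1'$ and then put $t_1'=t_1$. The same holds for $D_2$ and $D_3$.

A finite cover $Y\to X$ induces a finite cover $\widetilde Y\to\widetilde X$ of the same degree. So by (2) our forms are multiplied by the degree under finite covers. By (1) we have $\langle H,H,H\rangle_{\PP^3}=\kappa\,j!/(j-3)!\ne0$. After rescaling, this contradicts Theorem \ref{main1}.
\end{proof}

\subsection{K-theoretic formulation}

Let $K^{\rm ref}(X)$ be the Grothendieck ring of reflexive sheaves of \cite[Subsection 5.5]{La1}. Its relations come from locally split exact sequences, and its product is the reflexive tensor product. On surfaces the Chern character is a ring homomorphism on $K^{\rm ref}(X)$ by \cite[Theorem 3.1]{La2}. On threefolds no choice of target ring gives a theory with the same properties.

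\begin{Corollary}
It is impossible to choose, for every threefold $X$, a graded $\QQ$-algebra $R^*(X)=\bigoplus_{i=0}^3R^i(X)$, a linear map $\int_X:R^3(X)\to\RR$ and a ring homomorphism $\ch:K^{\rm ref}(X)\to R^*(X)$ so that $\ch_0$ is the rank, $\int_{\PP^3}\ch_3(\cO(m))=m^3/6$ for all $m\in\ZZ$, and
$$\int_Y\ch_3(\pi^{[*]}\cE)=\deg\pi\cdot\int_X\ch_3(\cE)$$
for all finite covers $\pi:Y\to X$ and all reflexive sheaves $\cE$ on $X$.
\end{Corollary}

\begin{proof}
Given such data, put
$$\langle D_1,D_2,D_3\rangle_X=\int_X\ch_3\Big(\prod_{i=1}^3([\cO_X(D_i)]-1)\Big)=\int_X\prod_{i=1}^3\ch_1(\cO_X(D_i)).$$
The last expression is trilinear, because $\ch_1(\cO_X(D))$ is additive in $D$. Expanding the product in the middle expression gives conditions (1) and (2) of Theorem \ref{main1}, a contradiction.
\end{proof}

\subsection{Products in intersection cohomology}

Let $k=\CC$, and let $IH^*$ denote intersection cohomology with rational coefficients. Different small resolutions of a variety can induce different ring structures on $IH^*$ (see \cite{GM}). This does not by itself exclude a natural product. On $Q$, for instance, one could average the two structures.

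For a finite cover $\pi:Y\to X$, the inclusion $\QQ\subset\pi_*\QQ$ over a dense open subset of $X$ exhibits $IC_X$ as a direct summand of $\pi_*IC_Y$. This defines a pullback $\pi^*$ on $IH^*$. It is compatible with restriction to open subsets and with the natural map $H^*\to IH^*$, and it multiplies the Poincar\'e pairing by $\deg\pi$.

\begin{Corollary}
There are no bilinear maps $IH^2(X)\times IH^2(X)\to IH^4(X)$, defined for all threefolds $X$, that commute with pullback by finite covers and give the cup product on $\PP^3$.
\end{Corollary}

\begin{proof}
Let $\Sigma\subset X$ be a finite set. Intersection cohomology with supports in $\Sigma$ vanishes in degrees at most $3$, so $IH^2(X)\simeq IH^2(X\setminus\Sigma)$. First Chern classes therefore define linear maps $W(X)\to IH^2(X)$, which commute with pullback by finite covers. Bilinear maps as in the statement, followed by the Poincar\'e pairing $IH^4\times IH^2\to\QQ$, would give a triple product. This contradicts Theorem \ref{no-product}.
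\end{proof}

\end{document}
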